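# The Prediction Risk of Principal Component Regression for Arbitrary Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green and Romanov derived a limiting formula for the out-of-sample prediction risk of principal component regression. They assumed proportional dimensions and a bounded, convergent spectrum with finitely many spikes and regular edges. We prove a finite-sample version for every covariance matrix, dimension and signal, allowing dependent coordinates and misspecification. Suppose that at most $(1-c)n$ components are kept. Then, up to logarithms, the error is $1/n$ for the variance, and $n^{-1/2}$ for the bias outside an arbitrarily small fraction of the cutoffs. Both rates are optimal. In general the bias error is governed by the signal carried by one component near the cutoff, which gives relative error bounds in nonparametric problems.

## 1 Introduction

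Principal component regression (PCR) fits least squares on the $m$ leading eigenvectors of the sample covariance. When the dimension $p$ is comparable to the sample size $n$, these eigenvectors are far from their population counterparts, and the risk cannot be read off the population spectrum.

Green and Romanov [7] found a formula for the limiting risk. Their result on out-of-sample prediction [7, Theorem 3] assumes that $p/n$ converges and that the whitened coordinates are independent. It also requires a compactly supported limiting spectrum, finitely many spikes and regular edges. It gives no rate, and it excludes two of their own examples: polynomial eigenvalue decay and nonlinear random features.

We show that their formula, evaluated at the actual $n$ and $\Sigma$, needs no assumption on $\Sigma$, and we determine its accuracy. Let $\hat B_m,\hat V_m$ be the bias and variance of PCR, and let $B,V$ be their deterministic equivalents. We define explicit scales $\mathfrak b,\mathfrak v$ for the contribution of one component near the cutoff. Up to logarithms,
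$$|\hat V_m-V|\lesssim \mathfrak v,\qquad \big|\hat B_m^{1/2}-B^{1/2}\big|\lesssim \mathfrak b^{1/2}.$$
The first bound holds under a condition implied by the $4+\delta$ moments of [7], and the second under one implied by six moments. Under the weaker condition we prove another bias bound, which is already optimal in the proportional regime. The cutoff may lie in the bulk, at an edge, in a gap or among outliers.

We treat only out-of-sample prediction. Our bounds hold with high probability for each fixed $m$, so the limits they imply are in probability rather than almost sure. We do not optimize the logarithms.

### 1.1 Related Work

Stark, Köstenberger and Dörnemann [19] showed that the signed overlap measures in [7] need not converge weakly, so that step of the original argument needs repair. They proved convergence of the risk for continuous spectral filters in the proportional regime. Stark and Dörnemann [18] obtained rates for two-resolvent forms at a fixed distance from the spectrum, for bounded $\Sigma$.

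Dimension-free equivalents for ridge regression appear in [5, 13]. The closest work to ours is that of Cheng [4], who obtains the rates $1/n$ and $n^{-1/2}$ for *analytic* filters at the bulk scale, under Hanson–Wright concentration and a spectral stability condition. The PCR filter is discontinuous, and those rates require control down to the scale of the eigenvalue spacing. Related formulas appear in [20], and upper bounds for PCR in [9]. Local laws on regular spectral domains are proved in [10], under quadratic-form concentration in [6, 12], and for several resolvents in [11].

Our proof replaces the population covariance by the samples one at a time. This idea is due to Cheng and Montanari [5], was extended to complex parameters in [4], and is a discrete relative of the method of characteristics [8]. We also use rational approximation in the manner of Newman [14] and the matrix exponential method of [1]. Lemma 2 is a quantitative form of exact separation [2].

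### 1.2 Paper Outline

Section 2 sets up the model, Section 3 states the results, and Section 4 gives examples. Section 5 deduces the results from resolvent estimates, which are proved in Appendix A. Appendix B verifies the examples.

## 2 Setup and Assumptions

### 2.1 Model

Let $\Sigma\ne0$ be a positive semidefinite $p\times p$ matrix with eigenvalues $\tau_1\ge\dots\ge\tau_p$. Let $b\in\mathbb R^p$ have coordinates $b_j$ in an eigenbasis of $\Sigma$. We observe
$$x_i=\Sigma^{1/2}Z_i,\qquad y_i=b^\top Z_i+\text{noise}_i,\qquad i=1,\dots,n.$$
Given the $Z_i$, the noise vector has mean zero and covariance $\sigma^2I$. The linear model with coefficient $\beta^\star$ is the case $b=\Sigma^{1/2}\beta^\star$. A component of $b$ in $\ker\Sigma$ represents misspecification.

**Assumption 1.** The $Z_i$ are independent and $\mathbb EZ_iZ_i^\top=I$. For some $q>2$ and $K<\infty$, and every complex matrix $A$,
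$$\|Z_i^\top AZ_i-\operatorname{tr}A\|_{L^q}\le K\|A\|_F .$$

Independent standardized coordinates with bounded $2q$-th moments satisfy this [3, Lemma B.26]. In particular, the design of [7] does.

Let $X$ and $\mathbf Z$ have rows $x_i^\top$ and $Z_i^\top$. Let $S=X^\top X/n$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and eigenvectors $w_j$. The PCR estimator is $\hat\beta_m=\sum_{j\le m}\lambda_j^{-1}w_jw_j^\top X^\top y/n$. Its prediction risk, averaged over the noise, is
$$\hat R_m=\mathbb E\big[\|b-\Sigma^{1/2}\hat\beta_m\|^2\,\big|\,\mathbf Z\big]=\hat B_m+\sigma^2\hat V_m,$$
where
$$\hat B_m=\Big\|b-\Sigma^{1/2}\sum_{j\le m}\frac{w_jw_j^\top}{\lambda_j}\frac{X^\top\mathbf Zb}{n}\Big\|^2,\qquad \hat V_m=\frac1n\sum_{j\le m}\frac{w_j^\top\Sigma w_j}{\lambda_j}.$$

### 2.2 The Marchenko–Pastur Law at Finite $n$

Write $\mathsf m_\pi(z)=\int(\theta-z)^{-1}d\pi(\theta)$. We use the following facts [16, 17]. For $z\in\mathbb C^+$ the equation
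$$\frac z\omega=1-\frac1n\sum_j\frac{\tau_j}{\tau_j-\omega}\tag{1}$$
has a unique solution $\omega=\omega(z)\in\mathbb C^+$. It satisfies $-1/\omega=\mathsf m_\mu$ for a compactly supported probability measure $\mu$ on $[0,\infty)$. On $(0,\infty)$, this measure has a continuous density and mass $\min\{1,\operatorname{rank}\Sigma/n\}$. Thus $\omega$ extends analytically to $\mathbb C\setminus[0,\infty)$.

Put
$$a(z)=\frac z{\omega(z)},\qquad a_t=a(-t)=\int\frac{t\,d\mu(\theta)}{\theta+t},\qquad g(z)=\sum_j\frac{b_j^2|\omega(z)|^2}{|\tau_j-\omega(z)|^2}.$$
Define positive finite measures $Q,\nu$ on $[0,\infty)$ by
$$\mathsf m_Q=\frac1a-1,\qquad \mathsf m_\nu=\sum_j\frac{b_j^2}{\tau_j-\omega}.$$
They exist because both functions preserve $\mathbb C^+$, are real on $(-\infty,0)$, and are $O(1/|z|)$ at infinity. The mass of $\nu$ is $\|b\|^2$.

Let $\mathcal N(t)=n\mu((t,\infty))$. Call $t>0$ *admissible for $m$* if $\mathcal N(t)<n$ and $|\mathcal N(t)-m|\le1/2$. Every $1\le m\le\min\{n,\operatorname{rank}\Sigma\}$ has an admissible $t$.

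## 3 Main Results

Let $\langle\cdot\rangle_t$ denote the average over the circle $|z|=t$, so that $\langle(\theta-z)^{-1}\rangle_t=\mathbf 1_{\theta>t}/\theta$. Set $f_z(\theta)=\omega(z)/(z-\theta)$, and define
$$V(t)=\int_t^\infty\frac{dQ(\theta)}\theta=\int_t^\infty\frac{d\mu(\theta)}{|a(\theta)|^2},\qquad B(t)=\|\langle f_z\rangle_t\|^2_{L^2(\nu)}.$$
Since $\omega=z(1+\mathsf m_Q)$, we have explicitly
$$B(t)=\int\Big(\mathbf 1_{\theta<t}+\int\frac{\mathbf 1_{\theta<t}-\mathbf 1_{\theta'<t}}{\theta'-\theta}\,dQ(\theta')\Big)^2d\nu(\theta)\ \ge\ \nu([0,t)).\tag{2}$$

These are the formulas of [7], evaluated at finite $n$. For $V$ this is immediate. For $B$, identity (4) below shows that $\int f_zf_w\,d\nu$ equals $zw\|\beta^\star\|^2$ times the two-dimensional Stieltjes transform of their overlap measure. Averaging over both circles extracts the mass of $[0,t)^2$.

The error scales are
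$$\mathfrak v=\frac1{na_t^2},\qquad \mathfrak b=\mathfrak v\,g_*,\qquad g_*=\sup_{|z|=t,\ z\ne t}g(z).$$
For comparison, a component at $\theta$ contributes $1/(n|a(\theta)|^2)$ to $V$ and carries $\nu$-mass $g(\theta)/n$. Put $\ell=\log\big(n(2+\sup_{|z|=t}|a(z)|)\big)$. We will see that $\ell\lesssim\log(n+p)$ always, and $\ell$ can be bounded independently of $p$ in examples.

In both theorems, Assumption 1 holds, $t$ is admissible for $m\ge1$, and $\Lambda$ is any number with
$$\Lambda\ge C\ell^2,\qquad na_t\ge\Lambda^C.\tag{3}$$
The constant $C$ depends only on $q$ and $K$.

**Theorem 1 (Variance).** With probability at least $1-C/\Lambda$,
$$|\hat V_m-V(t)|\le\Lambda^C\mathfrak v .$$

**Theorem 2 (Bias).** Let $B^+=\min\{n\mathfrak b,\ \|b\|^2/a_t^2\}$. With probability at least $1-C/\Lambda$,
$$|\hat B_m-B(t)|\le\Lambda^C\sqrt{\mathfrak b\,B^+}.$$
If $q\ge3$, then on the same event
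$$\big|\sqrt{\hat B_m}-\sqrt{B(t)}\big|\le\Lambda^C\sqrt{\mathfrak b}.$$

Since $na_t\ge(n-m-\frac12)/2$, condition (3) holds once $n-m$ exceeds a power of $\Lambda$. It can also hold at $m=n$ in overparameterized problems. We do not know whether the last bound holds for $2<q<3$.

**Corollary 1 (Rates for every covariance).** Fix $c>0$, and consider $m\le\min\{(1-c)n,\operatorname{rank}\Sigma\}$. Let $\Lambda\ge C\log^2(n+p)$ and $n\ge\Lambda^C$, where $C$ may now depend on $c$. For each such $m$, the following bounds hold with probability at least $1-C/\Lambda$.

1. $|\hat V_m-V(t)|\le\Lambda^C/n$.
2. $|\hat B_m-B(t)|\le\Lambda^C\|b\|\,(\|b\|^2/n+\max_jb_j^2)^{1/2}$.
3. For any $k\ge1$, unless $m$ belongs to a deterministic set of at most $k$ values, there is a deterministic admissible $t$ with $|\hat B_m-B(t)|\le\Lambda^C\|b\|^2/\sqrt k$.

Taking $k$ to be a small multiple of $n$ gives the rate $n^{-1/2}$ with no condition on $\Sigma$ or $b$.

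## 4 Case Studies

### 4.1 Isotropic features and optimality

**Proposition 1.** Let the $Z_i$ be standard Gaussian, $\Sigma=I_p$, $\|b\|=1$, $2\le p\le n/2$ and $p/4\le m\le3p/4$. Then $\mathfrak b\lesssim1/p$. For an absolute $c>0$ and every real $y$,
$$\mathbb P(|\hat B_m-y|\ge c/\sqrt p)\ge\tfrac12 .$$
If $p\ge n/4$, then also $\mathbb P(|\hat V_m-y|\ge c/n)\ge\frac12$.

So no deterministic formula can improve either theorem by more than the logarithms. Taking $p=4k$ shows that the trade-off in Corollary 1(3) is sharp. Taking $p=2$ shows that the bias need not concentrate at all, so some exceptional cutoffs are unavoidable.

### 4.2 Proportional limits

**Corollary 2.** Suppose that $p/n\to\gamma\in(0,\infty)$ and that $p^{-1}\sum_j\delta_{\tau_j}$ converges weakly to a probability measure other than $\delta_0$. Suppose that $\sum_jb_j^2\delta_{\tau_j}$ converges weakly to a finite measure. Let $m/n\to\mu((t,\infty))$, where $\mu$ is the limiting law and has positive density at $t>0$. Then $\hat B_m$ and $\hat V_m$ converge in probability to $B(t)$ and $V(t)$, computed from the limits.

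For cutoffs in the bulk, this removes compact support, the spike assumption, edge regularity and independence of coordinates from [7, Theorem 3].

### 4.3 Polynomial eigenvalue decay

Consider the example of [7, §4.6]: $\tau_j=(j/p)^{-r}$, $\beta^\star$ uniform on the sphere, and $p\asymp n$. Let $m\asymp n$ with $m\le\min\{(1-c)n,p\}$. The errors are then $1/n$ and $n^{-1/2}$ up to logarithms, for every $r>0$.

For summable spectra we obtain a relative bound. It holds for signals of any smoothness, from $m$ polylogarithmic to $m$ proportional to $n$.

**Corollary 3.** Let $q\ge3$, $p\ge4n$, $\sigma^2\ge1$, $\tau_j\asymp j^{-r}$ and $b_j^2\asymp j^{-s}$, with $r,s>1$. There are $c,C>0$, independent of $n,p,m$, with the following property. If $m\le cn$, $\Lambda\ge C\log^2n$ and $n\ge\Lambda^C$, then with probability at least $1-C/\Lambda$,
$$\Big|\Big(\frac{\hat R_m}{B(t)+\sigma^2V(t)}\Big)^{1/2}-1\Big|\le\frac{\Lambda^C}{\sqrt m}.$$

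### 4.4 Random features

Let $h\sim N(0,I_d)$, $x=\varphi(Wh/\sqrt d)$, and let the signal be $\vartheta^\top h/\sqrt d$. Here $W$ is a standard Gaussian $p\times d$ matrix, $p\asymp d$, $\|\vartheta\|^2\asymp d$, and $\varphi$ is Lipschitz and not affine. This is the model of [7, §4.7].

With probability tending to one over $W$, it satisfies Assumption 1 for each fixed $q$. It therefore has the same deterministic equivalent as the Gaussian model with the same second moments. We do not pursue the further linearization of those moments.

## 5 Proofs

Constants in $\lesssim$ depend only on $q$ and $K$, and on $c$ in Corollary 1. We write $U\preceq U'$ for $|U|\le\Lambda^cU'$ with an absolute exponent $c$. Put $L_0=\Lambda^{c_0}$, where $c_0=c_0(q)$ is large. Exponents hidden in $\preceq$ never depend on $c_0$.

### 5.1 Deterministic estimates

Let $M_0(z)=\Sigma(\Sigma-\omega)^{-1}$ and $u_0(z)=(I-M_0(z))b$, so that $g=\|u_0\|^2$. Put $T(z,w)=\operatorname{tr}[M_0(z)M_0(w)]/n$. Subtracting two instances of (1) gives $z-w=(\omega(z)-\omega(w))(1-T(z,w))$. Hence
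$$\frac1{1-T(z,w)}=\int f_zf_w\,d\mu,\qquad \frac{u_0(z)^\top u_0(w)}{1-T(z,w)}=\int f_zf_w\,d\nu.\tag{4}$$
In particular, $\varepsilon(z):=1-T(z,\bar z)\in(0,1]$ and $\|f_z\|^2=g/\varepsilon$, where norms of $f_z$ are taken in $L^2(\nu)$. Since $\|M_0\|_F^2\le n$,
$$|a|\le1+\sqrt{p/n},\qquad g\le2\|b\|^2+2n\max_jb_j^2.\tag{5}$$

For $z=|z|e^{i\phi}$, put
$$\eta=|\sin(\phi/2)|,\qquad \rho=\frac{\eta|a|}\varepsilon,\qquad L(z)=n\eta^2|z|^2\int\frac{d\mu(\theta)}{|\theta-z|^2}=\frac{n\eta^2|a|^2}\varepsilon=n\varepsilon\rho^2.$$
One may think of $L(z)$ as the number of eigenvalues resolved at $z$. We have
$$|\theta-z|^2=(\theta-|z|)^2+4\theta|z|\eta^2\ge\eta^2(\theta+|z|)^2 .$$
So on each circle, $L$ increases with $\eta$ and $L/\eta^2$ decreases. Also $L\le n$ and, by (4), $gL\le n\|b\|^2$.

For $z\in\mathbb C^+$, let $\psi=\arg\omega$. Then $\phi<\psi<\pi$, because $\operatorname{Im}a<0$. From $\varepsilon=\operatorname{Im}z/\operatorname{Im}\omega$ we get
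$$\rho=\frac{\sin\psi}{2\cos(\phi/2)}\le\sin(\psi-\phi/2)\le1,\qquad L=n\eta|a|\rho\le n\eta|a|.\tag{6}$$

**Lemma 1.** If $\mu([0,t])>0$, then $|\omega(z)|\le7t/a_t$ for $|z|\le2t$, and $L(-t)\asymp na_t$.

*Proof.* Put $\kappa=t/a_t=-\omega(-t)$ and $\varepsilon_0=\varepsilon(-t)$. By (1),
$$\varepsilon_0-a_t=\frac1n\sum_j\frac{\tau_j\kappa}{(\tau_j+\kappa)^2}\ge0.$$
By Cauchy–Schwarz, $|1-T(z,-t)|\ge1-\sqrt{1-\varepsilon_0}\ge\varepsilon_0/2$. Hence $|\omega(z)+\kappa|\le\upsilon\kappa$ for $|z|\le2t$, where $\upsilon=6a_t/\varepsilon_0\le6$. This proves the first claim.

If $\upsilon$ were smaller than a small absolute constant, then for $|z|\le2t$,
$$T(z,\bar z)\le\frac1n\sum_j\frac{\tau_j^2}{(\tau_j+\kappa)^2}\Big(1+\frac{C\upsilon\kappa}{\tau_j+\kappa}\Big)\le1-\frac{\varepsilon_0}2 .$$
Then $\int|\theta-z|^{-2}d\mu=1/(\varepsilon|\omega|^2)$ would be bounded there, which forces $\mu([0,t])=0$. So $\varepsilon_0\asymp a_t$, and $L(-t)=na_t^2/\varepsilon_0\asymp na_t$. ∎

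Consequently, on the circle $|z|=t$,
$$\frac{\eta\rho}{|a|}=\frac{\eta^2}\varepsilon\lesssim L\mathfrak v,\qquad \eta^2\lesssim\frac L{na_t},\qquad \eta^2\|f_z\|^2\lesssim\min\{L\mathfrak b,B^+\}.\tag{7}$$

### 5.2 Resolvent estimates

Let $\hat\mu$ be the empirical spectral distribution of $XX^\top/n$. Let $\hat\nu$ be the spectral measure of that matrix at the vector $\mathbf Zb/\sqrt n$. Put
$$\hat Q=\frac1n\sum_j(w_j^\top\Sigma w_j)\delta_{\lambda_j},\qquad u(z)=b-\Sigma^{1/2}(S-z)^{-1}X^\top\mathbf Zb/n,$$
$$\Xi(z)=n\int\log(1-\theta/z)\,d(\hat\mu-\mu),\qquad \mathfrak d(z)=\log\frac{\int|\theta-z|^{-2}d\mu}{|\int(\theta-z)^{-2}d\mu|}.$$

**Proposition 2.** Let $\mathcal Z\subset\mathbb C\setminus\mathbb R$ be a set of at most $\Lambda$ points, closed under conjugation, on which $L\ge L_0$. Fix coefficients $(c_z)_{z\in\mathcal Z}$. With probability at least $1-C/\Lambda$, for all $z,w\in\mathcal Z$:

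(a) $\mathsf m_{\hat Q}(z)-\mathsf m_Q(z)\preceq\rho/(L|a|)$.

(b) $\mathsf m_{\hat\nu}(z)-\mathsf m_\nu(z)\preceq g\rho/(|\omega|\sqrt L)$.

(c) $u(z)^\top u(w)-\int f_zf_w\,d\nu\preceq\|f_z\|\|f_w\|\big(L(z)^{-1/2}+L(w)^{-1/2}\big)$.

(d) $\Xi(z)\preceq1$ and $\operatorname{Im}\Xi(z)\preceq\mathfrak d(z)^{1/2}+L^{-1/4}$.

(e) If $q\ge3$, then $\|\sum c_zu(z)\|-\|\sum c_zf_z\|\preceq\sqrt{L_0}\sum|c_z|\|f_z\|L(z)^{-1/2}$.

The proof is in Appendix A. We apply the proposition to the points chosen in the next two subsections.

Put $L_1=L_0^4$. By (3), (6) and (7), there is a point $z_*=te^{i\phi_*}$ with $0<\phi_*\le1$ and $L(z_*)=L_1$. Its parameter $\eta_*=\eta(z_*)$ is at least $e^{-\ell}$.

### 5.3 Locating the cutoff

**Lemma 2.** With probability at least $1-C/\Lambda$, we have $\lambda_{m+1}\le te^{\phi_*}$ and $\lambda_m\ge te^{-\phi_*}$.

*Proof.* Put $v_0=\phi_*/4$ and $J=\sqrt{L_0}$, and let $\hat{\mathcal N}(\theta)=\#\{j:\lambda_j>\theta\}$. Fix $t'$ with $|\log(t'/t)|\le\phi_*$. We first show that
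$$\hat{\mathcal N}(t'e^{v_0})\le\mathcal N(t'e^{-v_0})+\mathcal E,\qquad \hat{\mathcal N}(t'e^{-v_0})\ge\mathcal N(t'e^{v_0})-\mathcal E.\tag{8}$$
Here $\mathcal E=J$ in general, and $\mathcal E=1/4$ if $n\mu([t'e^{-v_0},t'e^{v_0}])\le J$.

We have $L(t'e^{i\phi_*})\asymp L_1$. Choose $z_1=t'e^{i\phi}$ with $L(z_1)=L_0$, and let $z_2=t'e^{2i\phi}$. Since $L/\eta^2$ decreases, $\phi/v_0\lesssim L_0^{-3/2}$.

Let $k_1(\theta)=\phi^2t'\theta/|\theta-z_1|^2$. Splitting at $\theta=2t'$ and using Lemma 1 gives
$$n\int k_1\,d\mu\lesssim L_0+\phi^2na_t\lesssim L_0.$$
Moreover $k_1\asymp\log(|\theta-z_2|/|\theta-z_1|)$. So the bound on $\operatorname{Re}(\Xi(z_2)-\Xi(z_1))$ in (d) gives $n\int k_1\,d\hat\mu\lesssim L_0$ as well.

Consider $\Psi(\theta)=\pi^{-1}\operatorname{Im}[2\log(1-\theta/z_1)-\log(1-\theta/z_2)]$. It equals $0$ at $\theta=0$ and tends to $1$ at infinity. With $v=\log(\theta/t')$,
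$$\pi\frac{d\Psi}{dv}=\frac{\sin\phi\,(1-\cos\phi)(\cosh v+1+\cos\phi)}{(\cosh v-\cos\phi)(\cosh v-\cos2\phi)}\ge0.$$
Integrating gives $|\Psi-\mathbf 1_{\theta>t'}|\lesssim(\phi/v_0)k_1$ for $|v|\ge v_0$. Thus (8) holds with error
$$|\operatorname{Im}(2\Xi(z_1)-\Xi(z_2))|+O(L_0^{-1/2}),$$
which is at most $J$ by (d).

Now suppose that the window contains mass at most $J/n$. For $z\in\{z_1,z_2\}$, put $P=(\operatorname{Im}z)^2/|\theta-z|^2\le1$. Then $n\int P\,d\mu\asymp L_0$, and $P\lesssim(\phi/v_0)^2$ outside the window. Since $\operatorname{Re}(\theta-z)^{-2}=(1-2P)|\theta-z|^{-2}$,
$$1-e^{-\mathfrak d(z)}\le\frac{2\int P^2d\mu}{\int P\,d\mu}\lesssim L_0^{-1/2}.$$
By (d), the error is then at most $1/4$. This proves (8).

If $\mathcal N(t)-\mathcal N(te^{2v_0})\le J$, take $t'=te^{v_0}$. Otherwise take $t'=te^{3v_0}$. In both cases (8) gives $\hat{\mathcal N}(te^{\phi_*})\le\mathcal N(t)+\frac14<m+1$. The choices $t'=te^{-v_0}$ and $t'=te^{-3v_0}$ give $\hat{\mathcal N}(te^{-\phi_*})>m-1$ in the same way. ∎

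### 5.4 A rational filter

Put $k_*(\theta)=\eta_*^2t/|\theta-z_*|^2$.

**Lemma 3.** There is a conjugation-symmetric family of $O(\ell^2)$ nonreal nodes $z_i$ on $|z|=t$, with $L(z_i)\ge L_1$ and weights $0<c_i\lesssim\eta(z_i)$ summing to one, such that $\mathsf r(\theta)=\sum c_i/(\theta-z_i)$ satisfies
$$|\mathsf r(\theta)-\mathbf 1_{\theta>t}/\theta|\lesssim k_*(\theta)\quad(\theta\ge0),\qquad \Big\|\sum c_if_{z_i}-\langle f_z\rangle_t\Big\|\lesssim\ell\sqrt{L_1\mathfrak b}.$$

*Proof.* Give $z_*$ and $\bar z_*$ weight $\phi_*/2\pi$ each. Split $[\phi_*,\pi]$ into $O(\ell)$ intervals, each of length at most a small multiple of its left endpoint. On each interval use Gauss–Legendre quadrature with $C\ell$ nodes, and reflect to the lower half-plane.

Gauss quadrature converges geometrically for analytic integrands, including vector-valued ones. So on the long arc the error for $F$ is at most $e^{-10\ell}\sup_{\mathcal D}\|F\|$, where $\mathcal D=\{t/2\le|z|\le2t,\ \eta\ge\eta_*/2\}$. On $\mathcal D$ we have $|\theta-z|\gtrsim\eta_*(\theta+t)\ge\eta_*|\theta-z_*|$.

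For $F=(\theta-z)^{-1}-(\theta+t)^{-1}$, the supremum is $\lesssim\eta_*^{-3}k_*(\theta)$. For $F=f_z$, Lemma 1 bounds it by $C\eta_*^{-2}\sqrt{L_1\mathfrak b}$. Both errors are acceptable.

On the short arc $|\phi|\le\phi_*$,
$$\operatorname{Re}\Big[\frac1{\theta-z}-\frac1{\theta-z_*}\Big]=\frac{2t(\eta_*^2-\eta^2)}{|\theta-z_*|^2}\cdot\frac{\theta^2-t^2}{|\theta-z|^2}.$$
The last factor is a Poisson kernel up to sign, so the integral is $O(k_*(\theta))$. The case $\theta=t$ follows by continuity of $\mathsf r$. Finally, (6) and (7) give $\|f_z\|\lesssim\eta^{-1}(\mathfrak b\min\{L_1,\eta e^\ell\})^{1/2}$ on this arc. Its integral is $O(\ell\sqrt{L_1\mathfrak b})$. ∎

### 5.5 Proof of Theorems 1 and 2

On $[te^{-\phi_*},te^{\phi_*}]$ we have $1/\theta\lesssim k_*(\theta)$. So Lemmas 2 and 3 give
$$e_j:=\mathsf r(\lambda_j)-\mathbf 1_{j\le m}/\lambda_j=O(k_*(\lambda_j))\quad\text{for all }j.\tag{9}$$

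At $z_*$ we have $\sin\psi\asymp\rho$ and $\operatorname{Im}z_*\asymp t\eta_*$. We also use
$$|a|\operatorname{Im}\mathsf m_Q=\sin(\psi-\phi_*),\qquad z\,\mathsf m_Q=\omega-z,\qquad \operatorname{Im}\mathsf m_\nu=g\sin\psi/|\omega|.$$
Together with (a), (b) and (7), these give
$$\int k_*\,d(Q+\hat Q)\lesssim\frac{\eta_*(\rho+\eta_*)}{|a|}\lesssim L_1\mathfrak v,\qquad \int\frac\theta t\,k_*\,d\hat Q\lesssim\frac{\eta_*^2}\varepsilon\lesssim L_1\mathfrak v,\qquad t\int k_*\,d\hat\nu\lesssim\frac{g_*L_1}n.\tag{10}$$

*Variance.* By Lemma 3, (9) and (10),
$$\hat V_m-V(t)=\sum_ic_i(\mathsf m_{\hat Q}-\mathsf m_Q)(z_i)+O(L_1\mathfrak v).$$
By (a) and (7), each summand is $\preceq\eta\rho/(L|a|)\lesssim\mathfrak v$. This proves Theorem 1.

*Bias.* Let $U$ be the vector whose squared norm defines $\hat B_m$. Put $\hat U=\sum c_iu(z_i)$ and $\hat f=\sum c_if_{z_i}$; both are real. Write $X^\top\mathbf Zb/n=\sum_j\sqrt{\lambda_j}\,\gamma_jw_j$, where $\gamma_j^2$ are the weights of $\hat\nu$. Then
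$$U-\hat U=\sum_je_j\sqrt{\lambda_j}\,\gamma_j\Sigma^{1/2}w_j.$$
The triangle inequality, Cauchy–Schwarz and (10) give
$$\|U-\hat U\|^2\lesssim\int k_*\,d\hat\nu\cdot n\int\theta k_*\,d\hat Q\lesssim L_1^2\mathfrak b.$$
No bound on $\|\Sigma\|$ is needed here, because $k_*$ involves only about $L_1$ eigenvalues. Combining with Lemma 3,
$$\big|\sqrt{\hat B_m}-\|\hat U\|\big|+\big|\sqrt{B(t)}-\|\hat f\|\big|\preceq L_1\sqrt{\mathfrak b}.\tag{11}$$

By (7), $\sum c_i\|f_{z_i}\|L(z_i)^{-1/2}\preceq\sqrt{\mathfrak b}$ and $\sum c_i\|f_{z_i}\|\preceq\sqrt{B^+}$. So (c) gives $\|\hat U\|^2-\|\hat f\|^2\preceq\sqrt{\mathfrak bB^+}$. Moreover $\|\hat f\|^2\preceq B^+$, and $\mathfrak b\lesssim B^+$ by (5). With (11), this proves the first bound of Theorem 2. The second follows from (11) and (e). ∎

### 5.6 Proof of Corollary 1

Here $a_t\gtrsim1$, so parts 1 and 2 follow from the theorems and (5).

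For part 3, let $\mathsf M(t)=\sup_r\nu([t-r,t+r])/\mu([t-r,t+r])$. By (4),
$$g(z)=\frac{\int|\theta-z|^{-2}d\nu}{\int|\theta-z|^{-2}d\mu}.$$
Since $|\theta-z|^2\asymp(\theta-t)^2+t^2\eta^2$, it follows that $g_*\lesssim\mathsf M(t)$.

The one-dimensional maximal inequality gives $\mu\{\mathsf M>y\}\le2\|b\|^2/y$. The sets $\{t>0:m-\frac12<\mathcal N(t)<m\}$ are disjoint and have $\mu$-mass $1/(2n)$. So all but $k$ of them contain a point with $\mathsf M(t)\le4n\|b\|^2/k$. At such a point, $\mathfrak b\lesssim\|b\|^2/k$ and $B^+\lesssim\|b\|^2$. ∎

## Appendix A. Proof of Proposition 2

Quantities at $z$ carry no mark, and quantities at $w$ carry a tilde. We describe $z\in\mathbb C^+$; the lower half-plane follows by conjugation. The nuclear norm is $\|\cdot\|_1$.

### A.1 Interpolation

For $A=W/a+sI$, with $W$ real positive semidefinite and $s\ge0$, put
$$M[A]=\Sigma^{1/2}(\Sigma^{1/2}A\Sigma^{1/2}-\omega)^{-1}\Sigma^{1/2},\qquad u[A]=b-M[A]Ab.$$
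The matrix $M[A]$ is complex symmetric. Let $\alpha=\pi/2-\psi+\phi/2$. Both $e^{i\alpha}/a$ and $-e^{i\alpha}\omega$ have positive real part, and $\cos\alpha\ge\rho$ by (6). So the inverse exists, and for every vector $v$,
$$\operatorname{Re}(e^{-i\alpha}v^*M[A]v)\ge s\rho\|M[A]v\|^2,\qquad\text{whence}\quad\|M[A]\|\le1/(s\rho).\tag{12}$$
The resolvent identity gives
$$M[A']-M[A]=-M[A'](A'-A)M[A],\qquad u[A']-u[A]=-M[A'](A'-A)u[A],$$
$$b^\top A'u[A']-b^\top Au[A]=u[A']^\top(A'-A)u[A].\tag{13}$$

Let $s_k=1-k/n$ and $A_k=(na)^{-1}\sum_{i\le k}Z_iZ_i^\top+s_kI$. Put $M_k=M[A_k]$ and $u_k=u[A_k]$. At $k=0$ these agree with Section 5.1. At $k=n$, we have $M_n=a\Sigma^{1/2}(S-z)^{-1}\Sigma^{1/2}$ and $u_n=u(z)$.

In step $k$, abbreviate
$$Z=Z_k,\quad M=M_{k-1},\quad u=u_{k-1},\quad N=M[A_{k-1}-I/n]/n,\quad D=a+Z^\top NZ.$$
Then $N=(I+N)M/n$. By the Sherman–Morrison formula,
$$(M_k,u_k)=(I-NZZ^\top/D)(I+N)(M,u).\tag{14}$$

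We track
$$\delta_k=\operatorname{tr}(M_k-M_0)/n,\qquad F_k=\operatorname{tr}(M_k\tilde M_k)/n^2.$$
The target for $F_k$ is $\bar F_k=T(z,w)/(n\Gamma_k)$, where $\Gamma_k=1-(k/n)T(z,w)$. Note that $\Gamma_{k-1}/\Gamma_k=1+\bar F_k$.

### A.2 Scales and stopping

Let $\varepsilon_k=1-(k/n)T(z,\bar z)$, so that $\max\{s_k,\varepsilon\}\le\varepsilon_k\le s_k+\varepsilon$. Put
$$h_k=(n\varepsilon_k)^{-1/2},\qquad r_k=h_k^2/\rho,\qquad \lambda=L^{-1/2},\qquad H_k=\max_{\mathcal Z}h_k.$$
These change by bounded factors in one step, and we often drop the index. They satisfy
$$h^2\le r\le\lambda h,\qquad h\le\lambda,\qquad \sum_kH_k^2\preceq1,\qquad \sum_kr_k^2\lesssim L^{-1},\qquad \sum_kh_k^q\lesssim L^{1-q/2}.$$
Cauchy–Schwarz gives $|\Gamma_k|\ge(\varepsilon_k\tilde\varepsilon_k)^{1/2}$ and $|\bar F_k|\le h\tilde h$. It also gives $|1+\bar F_k|^2\le\varepsilon_{k-1}\tilde\varepsilon_{k-1}/(\varepsilon_k\tilde\varepsilon_k)$. So $|\Gamma_k|(\varepsilon_k\tilde\varepsilon_k)^{-1/2}$ is nondecreasing.

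We propagate the following bounds for all $z,w\in\mathcal Z$. They hold at $k=0$.
$$\|M_k\|\le5\Lambda^2nr_k,\qquad |\delta_k|\le h_k,\qquad |F_k-\bar F_k|\le\sqrt{L_0}\,r_k\tilde r_k,\qquad \|u_k\|^2\le2g/\varepsilon_k.\tag{15}$$

Suppose that they hold at time $k-1$. Then $\|M/n\|$ and $\|N\|$ are $\preceq r$, while $\|M/n\|_F$ and $\|N\|_F$ are $\lesssim h$. With $\xi=Z^\top NZ-\operatorname{tr}N$, equation (1) gives
$$D-1=\delta_{k-1}+\xi+O(h^2).$$

Let $\mathcal G_k(z)$ be the event that $|\xi|\le1/4$ and $\|NZ\|^2\le\|N\|_F^2+r$. On this event, $|D-1|\le1/2$ and $\|NZ\|^2\lesssim r$. Since $\|N^*N\|_F\preceq rh$, Assumption 1 shows that it fails with conditional probability at most $(\Lambda^ch)^q\preceq h^2$.

Stop at the first $k$ at which (15) or some $\mathcal G_k(z)$ fails. All increments below are set to zero after that step. The probability that some $\mathcal G_k(z)$ fails by then is at most $C\Lambda^{1+cq}L_0^{1-q/2}\le1/\Lambda$. We may therefore replace the increments in (14) by $E(M,u)$, where
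$$E=N-\chi NZZ^\top(I+N),\qquad \chi=\mathbf 1_{\mathcal G_k(z)}/D.$$
We will show that, outside an event of probability $C/\Lambda$, the bounds (15) still hold at the stopping step. The process is then never stopped.

Moments in step $k$ are conditional on $Z_1,\dots,Z_{k-1}$. Expanding $1/D$ gives
$$|\chi|\le2,\qquad \mathbb E|\chi-1|^2\preceq h^2,\qquad \mathbb E\chi-1+\delta_{k-1}\preceq h^2.\tag{16}$$

Call an increment an *error of size $\varrho_k$* if it is the sum of a martingale difference with conditional standard deviation $\preceq\varrho_kH_k$ and a term that is $\preceq\varrho_kH_k^2$. Here $\varrho_k$ is deterministic.

**Summation rule.** Let $j\in\{0,1,2\}$, and suppose that $\varrho_k(\varepsilon_k\tilde\varepsilon_k)^{j/2}$ is nondecreasing. Let $x_0=0$, and let $x_k$ equal $(1+\bar F_k)^jx_{k-1}$ plus an error of size $\varrho_k$. Then $x_k\preceq\varrho_k$ for all $k$, outside an event of probability $\Lambda^{-3}$.

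Indeed, $\Gamma_k^jx_k$ is the sum of the errors multiplied by $\Gamma_i^j$. Divide the $i$-th term by $|\Gamma_i|^j\varrho_i$ and apply Doob's inequality, using $\sum H_i^2\preceq1$. Since $|\Gamma_i|^j\varrho_i$ is nondecreasing, summation by parts gives the claim.

### A.3 One-step estimates

In this subsection, $O(\cdot)$ may hide absolute powers of $\Lambda$. Let $\mathsf C$ be a predictable matrix. We have
$$\operatorname{tr}(E\mathsf C)=\operatorname{tr}(\mathsf CN)-\chi Z^\top(I+N)\mathsf CNZ.$$
Center the quadratic form, and apply (16) and Cauchy–Schwarz. This gives
$$\mathbb E\operatorname{tr}(E\mathsf C)=\delta_{k-1}\operatorname{tr}(\mathsf CN)+O(r\|\mathsf CN\|_1+h\|\mathsf CN\|_F),\qquad \operatorname{sd}\preceq\|\mathsf CN\|_F+h\|\mathsf CN\|_1.\tag{17}$$
In particular, for predictable unit vectors $v,v'$,
$$\mathbb E\,v'^\top Ev\preceq hr,\qquad \operatorname{sd}(v'^\top Ev)\preceq r.\tag{18}$$

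Next, expand $\operatorname{tr}(E^\top\tilde E\mathsf C)$ into four terms. Three of them have $L^2$ norm $\preceq r\tilde r\|\mathsf C\|_1$. The fourth is $\chi\tilde\chi P_1P_2$, where
$$P_1=Z^\top N\tilde NZ,\qquad P_2=Z^\top(I+\tilde N)\mathsf C(I+N)Z.$$
Write $\bar P_i=\mathbb EP_i$ and $\varkappa=\min\{r\tilde h,\tilde rh\}$. Then
$$\bar P_1\preceq h\tilde h,\qquad \operatorname{sd}(P_1)\preceq\varkappa,\qquad |\chi\tilde\chi P_1|\lesssim(r\tilde r)^{1/2},$$
$$\bar P_1\bar P_2=F_{k-1}\operatorname{tr}\mathsf C+O\big((r+\tilde r)h\tilde h\|\mathsf C\|_1\big).$$
Now use the decomposition
$$\chi\tilde\chi P_1P_2-\bar P_1\bar P_2=\chi\tilde\chi P_1(P_2-\bar P_2)+\chi\tilde\chi(P_1-\bar P_1)\bar P_2+(\chi\tilde\chi-1)\bar P_1\bar P_2.$$
With $\Delta=|\delta_{k-1}|+|\tilde\delta_{k-1}|+r+\tilde r$, the bounds (16) give
$$\begin{aligned}
\mathbb E\operatorname{tr}(E^\top\tilde E\mathsf C)-F_{k-1}\operatorname{tr}\mathsf C&\preceq(r\tilde r+\Delta h\tilde h+H\varkappa)\|\mathsf C\|_1+(Hh\tilde h+\varkappa)\|\mathsf C\|_F,\\
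\operatorname{sd}\big(\operatorname{tr}(E^\top\tilde E\mathsf C)\big)&\preceq(r\tilde r+Hh\tilde h+\varkappa)\|\mathsf C\|_1+(r\tilde r)^{1/2}\|\mathsf C\|_F.
\end{aligned}\tag{19}$$

### A.4 Closing the bounds, and parts (a)–(c)

*The trace.* Apply (17) with $\mathsf C=M/n$, for which $\|\mathsf CN\|_1\preceq h^2$ and $\|\mathsf CN\|_F\preceq rh$. By (15),
$$\delta_{k-1}\big(\operatorname{tr}(\mathsf CN)-\bar F_k(z,z)\big)\preceq rh^2.$$
So $\delta_k$ equals $(1+\bar F_k(z,z))\delta_{k-1}$ plus an error of size $r_k$. Hence $\delta_k\preceq r_k\le\lambda h_k$.

This closes the second bound in (15), and shows that $\Delta\preceq r+\tilde r$. It also proves (a), because $\mathsf m_{\hat Q}-\mathsf m_Q=\delta_n/a$ and $r_n=\rho/L$.

*The two-resolvent trace.* With $\mathsf C=\tilde MM/n^2$,
$$F_k-F_{k-1}=\operatorname{tr}(E\mathsf C^\top)+\operatorname{tr}(\tilde E\mathsf C)+\operatorname{tr}(E^\top\tilde E\mathsf C).$$
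We have $\|\mathsf C^\top N\|_1\preceq\tilde rh^2$ and $\|\mathsf C^\top N\|_F\preceq r\tilde rh$, and symmetrically for $\mathsf C\tilde N$. Also $\|\mathsf C\|_1\preceq h\tilde h$ and $\|\mathsf C\|_F\preceq\varkappa$. Insert these in (17) and (19), and use
$$h^2\tilde h^2\le r\tilde r,\qquad \varkappa h\tilde h\le r\tilde rH,\qquad \varkappa^2\le r\tilde rH^2,\qquad (r+\tilde r)h^2\tilde h^2\le2r\tilde rH^2.$$
It follows that $F_k$ equals $F_{k-1}+F_{k-1}^2$ plus an error of size $r\tilde r$.

Let $x_k=F_k-\bar F_k$. By (15), $|x_{k-1}|^2\lesssim r\tilde rH^2$. Also $\bar F_k=\bar F_{k-1}(1+\bar F_k)$. So $x_k$ equals $(1+\bar F_k)^2x_{k-1}$ plus an error of size $r\tilde r$. Therefore $x_k\preceq r_k\tilde r_k$, which closes the third bound.

*The vectors.* The increment of $u_k^\top\tilde u_k$ is $\tilde u^\top Eu+u^\top\tilde E\tilde u+u^\top E^\top\tilde E\tilde u$. Apply (18), and (19) with $\mathsf C=\tilde uu^\top$. Use $r\le\lambda h$, $h\le\lambda$ and $|F_{k-1}-\bar F_k|\lesssim\lambda H^2$. The increment then equals $\bar F_ku^\top\tilde u$ plus an error of size
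$$\varrho_k=(\lambda+\tilde\lambda)\big(g\tilde g/(\varepsilon_k\tilde\varepsilon_k)\big)^{1/2}.$$
Hence $u_k^\top\tilde u_k-u_0^\top\tilde u_0/\Gamma_k\preceq\varrho_k$. Taking $w=\bar z$ closes the fourth bound. Taking $k=n$ and using (4) proves (c).

*The operator norm.* While $s_k\ge\varepsilon/\Lambda^2$, (12) gives $\|M_k\|\le2\Lambda^2nr_k$. Let $k_0$ be the last such index, and put $R=\Lambda^2/(\rho\varepsilon)$. Then $\|M_{k_0}\|\le R$ and $n-k_0\le2n\varepsilon/\Lambda^2$. Since $\varepsilon_k\le2\varepsilon$ in the remaining steps, it suffices to show that $\|M_k-M_{k_0}\|\le R$.

The increments are $NM-n\chi NZZ^\top N$. By (18), the norms of their conditional means sum to $\preceq n\varepsilon\,h_nr_nR=\lambda R$, which is at most $R/2$.

Their centered parts have norm $\lesssim nr\le R/\Lambda^2$. By Cauchy–Schwarz, their left and right conditional variance matrices have norm $\lesssim n^2h^2\|N\|^2\lesssim R^2/(n\varepsilon)$. The traces of these matrices are $\lesssim n^2h^4\le R^2$.

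Let $Y_k$ be the Hermitian dilation of the resulting martingale, multiplied by $\Lambda/R$. Its increments $dY$ have norm at most one. The norms $\|\mathbb E(dY)^2\|$ have deterministic bounds that sum to $O(1)$, and the traces sum to $O(n\Lambda^2)$. Put $\Pi_k=\operatorname{tr}(\cosh Y_k-I)$. The Golden–Thompson inequality and $\mathbb Ee^{\pm dY}\le I+\mathbb E(dY)^2$ give
$$\mathbb E\,\Pi_k\le\big(1+\|\mathbb E(dY)^2\|\big)\Pi_{k-1}+\operatorname{tr}\mathbb E(dY)^2.$$
Since $\Pi_k$ is a submartingale,
$$\mathbb P\big(\max_k\|Y_k\|\ge\Lambda/2\big)\lesssim n\Lambda^2e^{-\Lambda/2}\le\Lambda^{-3}.$$
This closes the first bound. A union bound over pairs of points completes the proof of (15).

*Part (b).* The quantity $-b^\top A_ku_k/\omega$ equals $\mathsf m_\nu$ at $k=0$ and $\mathsf m_{\hat\nu}$ at $k=n$. Put $u'=(I+N)u$. By (13), the increment of $b^\top A_ku_k$ is
$$\big(\chi(Z^\top u')^2-u'^\top u\big)/n.$$
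Its mean is $\preceq gh^3$ and its standard deviation is $\preceq gh^2$. So it is an error of size $gh_k$. Since $h_n=\rho/\sqrt L$, part (b) follows.

### A.5 Part (d)

With principal logarithms, and with $D,N$ taken at step $k$, we claim that
$$\Xi=\sum_k\big[\log D-\operatorname{tr}\log(I+N)+1-a\big].\tag{20}$$
By (12), $D$ and the eigenvalues of $I+N$ lie in the half-plane $\operatorname{Re}(e^{-i\alpha}\,\cdot)>0$. This half-plane misses $(-\infty,0]$, so the right side is analytic on $\mathbb C^+$. Both sides vanish at $i\infty$.

By telescoping, the exponential of the right side is $a^ne^{n(1-a)}\det(S-z)/\det(a\Sigma-z)$. In its logarithmic derivative, the coefficient of $a'(z)$ vanishes by (1). What remains is $-n(\mathsf m_{\hat\mu}-\mathsf m_\mu)=\Xi'$. This proves (20).

Put $\zeta=D-1$, so that $\zeta-\xi\preceq r$. The $k$-th summand in (20) equals
$$\xi+[\log(1+\zeta)-\zeta]+\operatorname{tr}[N-\log(I+N)].$$
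The $\xi$ are martingale differences with variance $\lesssim h^2$, and the other terms are $O(|\zeta|^2+h^2)$. Chebyshev's and Markov's inequalities give $\Xi\preceq1$.

Let $\iota_k=\|\operatorname{Im}N\|_F$, with the imaginary part taken entrywise. Then $\operatorname{Im}\xi$ has variance $\lesssim\iota_k^2$. The other two terms have imaginary parts $\preceq|\zeta||\operatorname{Im}\zeta|+h\iota_k+rh^2$. Now
$$2\|\operatorname{Im}M/n\|_F^2=F_{k-1}(z,\bar z)-\operatorname{Re}F_{k-1}(z,z).$$
Apply (15), and sum using $1+\bar F_k=\Gamma_{k-1}/\Gamma_k$. This gives the deterministic bound
$$\sum_k\iota_k^2\preceq\log\frac{|1-T(z,z)|}\varepsilon+\frac{\sqrt{L_0}}L\le\mathfrak d+L^{-1/2},$$
where the logarithm equals $\mathfrak d$ by (4). Chebyshev's, Markov's and the Cauchy–Schwarz inequalities now prove the second claim of (d).

### A.6 Part (e)

Summing (c) would lose the cancellation between the points. We instead follow a positive quadratic form that is nearly conserved.

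Enumerate the points as $z_i$, discarding those with $c_i=0$. Let $\beta=\sum|c_i|\|f_{z_i}\|L(z_i)^{-1/2}$. With $T$, $\Gamma_k$ and $\bar F_k$ evaluated at $(z_i,\bar z_j)$, put
$$G_k(i,j)=\frac{\Gamma_k}{\Gamma_n}=1+s_k\frac T{1-T},\qquad \Phi_k=\sum_{i,j}c_i\bar c_j\,G_k(i,j)\,u_k(z_i)^\top\overline{u_k(z_j)}.$$
Then $\Phi_0=\|\sum c_if_{z_i}\|^2$ by (4), and $\Phi_n=\|\sum c_iu(z_i)\|^2$.

The array $T$ is a Gram matrix with entries of modulus less than one. So $T/(1-T)$ is positive semidefinite, by the Schur product theorem. In step $k$, realize $G_k$ as the Gram matrix of vectors $e_i$. Write $u_i=u_{k-1}(z_i)$, and similarly $M_i,N_i,E_i,D_i$. By (15),
$$\sum_i|c_i|\|e_i\|\|u_i\|\,L(z_i)^{-1/2}\lesssim\beta.\tag{21}$$

Put $\mathbf U=\sum c_ie_i\otimes u_i$ and $\mathbf D=\sum c_ie_i\otimes E_iu_i$. With $\xi_i=Z^\top u_i$, define the nonnegative quadratic form
$$\mathcal Q_k=\sum_{i,j}c_i\bar c_j\,(G_k\bar F_k)(i,j)\,\xi_i\bar\xi_j.$$
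Since $G_k\bar F_k=G_{k-1}-G_k=T/(n(1-T))$,
$$\Phi_k-\Phi_{k-1}=2\operatorname{Re}\langle\mathbf U,\mathbf D\rangle+(\|\mathbf D\|^2-\mathcal Q_k)+(\mathcal Q_k-\mathbb E\mathcal Q_k).\tag{22}$$
Moreover, $\|\mathbf U\|^2\le\Phi_{k-1}$ and $\mathbb E\mathcal Q_k\le\Phi_{k-1}/(n-k+1)$. By (21), also $\mathbb E\mathcal Q_k\lesssim\beta^2$.

Stop also when $\Phi_k$ first exceeds $\bar\Phi=2\Phi_0+\Lambda^{c'}L_0\beta^2$, where $c'$ is a large absolute constant. By (18) and (21), the first term of (22) is an error of size $\beta\bar\Phi^{1/2}$. By positivity and Assumption 1, the third has variance $\lesssim(\mathbb E\mathcal Q_k)^2$. These variances sum to $\preceq\beta^2\bar\Phi$.

For the middle term, we claim that on the event that all $\mathcal G_k(z_i)$ hold,
$$\big|\|\mathbf D\|-\mathcal Q_k^{1/2}\big|\le\vartheta_k,\qquad\text{where}\quad\mathbb E\vartheta_k^2\preceq L_0\beta^2H_k^2.\tag{23}$$
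For a complex vector $x$, let
$$\mathcal M(x)=\sum_ix_ic_i\,e_i\otimes M_i/n,\qquad |x|_r^2=\sum_i|x_ic_i|^2\|e_i\|^2r(z_i)^2.$$
Then $\|\mathcal M(x)\|\preceq|x|_r$. Let $\boldsymbol\xi=(\xi_i)$. Since $q\ge3$, we have $\|\xi_i\|_{L^6}\lesssim\|u_i\|$, and so $\big\||\boldsymbol\xi|_r\big\|_{L^6}\lesssim\beta H$. We make three comparisons.

First,
$$E_iu_i+\frac{M_iZ\xi_i}n=N_iu_i-\frac{N_iM_iZ\xi_i}n+(1-D_i^{-1})N_iZ\xi_i-D_i^{-1}N_iZZ^\top N_iu_i.$$
On $\mathcal G_k(z_i)$, each term has $L^2$ norm $\preceq r\|u_i\|$. For the third term, use $\|N_iZ\|\lesssim\sqrt r$, $\|D_i-1\|_{L^3}\lesssim h$ and $h\sqrt r\le r$. So $\mathbf D+\mathcal M(\boldsymbol\xi)Z$ has $L^2$ norm $\preceq\beta H$ on the event.

Second, choose a predictable basis $x^l$ that is orthonormal for $|\cdot|_r$ and orthogonal for $\|\mathcal M(\cdot)\|_F$. By Assumption 1, the quadratic form $Z^\top\mathcal M(x^l)^*\mathcal M(x^{l'})Z$ differs from its mean by $\|\mathcal M(x^l)\|_F\,\zeta_{ll'}$, where $\|\zeta_{ll'}\|_{L^3}\preceq1$. Put $\zeta_*=(\sum|\zeta_{ll'}|^2)^{1/2}$. Expanding in this basis gives, simultaneously for all $x$,
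$$\big|\|\mathcal M(x)Z\|^2-\|\mathcal M(x)\|_F^2\big|\le\zeta_*\|\mathcal M(x)\|_F\,|x|_r.$$
Hence $\big|\|\mathcal M(\boldsymbol\xi)Z\|-\|\mathcal M(\boldsymbol\xi)\|_F\big|\le\zeta_*|\boldsymbol\xi|_r$. By Hölder's inequality, this has $L^2$ norm $\preceq\beta H$.

Third, $|F_{k-1}-\bar F_k|\lesssim\sqrt{L_0}\,r\tilde r$ by (15). So $\|\mathcal M(\boldsymbol\xi)\|_F^2-\mathcal Q_k\preceq\sqrt{L_0}\,|\boldsymbol\xi|_r^2$. The three comparisons prove (23).

By (23), Cauchy–Schwarz and Markov's inequality,
$$\sum_k\big|\|\mathbf D\|^2-\mathcal Q_k\big|\le2\Big(\sum_k\mathcal Q_k\sum_k\vartheta_k^2\Big)^{1/2}+\sum_k\vartheta_k^2\preceq\beta\sqrt{L_0\bar\Phi}+L_0\beta^2.$$
Thus $\Phi_k-\Phi_0\preceq\beta\sqrt{L_0\bar\Phi}$ up to the stopping step, with the required probability. For large $c'$ this is less than $\bar\Phi/2$, so no stop occurs. It follows that $\sqrt{\Phi_n}-\sqrt{\Phi_0}\preceq\sqrt{L_0}\,\beta$. ∎

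## Appendix B. Proofs for the Case Studies

**Proposition 1.** Here $a_t\ge1/2$. From $T(z,\bar z)\le1$ we get $|1-\omega|\ge\sqrt{p/n}$, so $g\le(1+\sqrt{n/p})^2$ and $\mathfrak b\lesssim1/p$.

By rotation invariance, $\hat B_m\sim\mathrm{Beta}((p-m)/2,m/2)$. Its density is $O(\sqrt p)$, apart from finitely many cases with $p\le4$, in which its law is still continuous. This proves the first bound.

By homogeneity, $\hat V_m=\Upsilon/\|\mathbf Z\|_F^2$, where $\Upsilon\ge m^2$ is independent of $\|\mathbf Z\|_F^2\sim\chi^2_{np}$. So for $p\ge n/4$, $\log\hat V_m$ has density $O(n)$, and $\hat V_m\gtrsim1$ with probability at least $3/4$. This proves the second bound. ∎

**Corollary 2.** The finite-$n$ laws converge weakly to $\mu$ [16]. So admissible cutoffs $t_n$ tend to $t$, $a_{t_n}$ is bounded below, and $\omega_n\to\omega$ locally uniformly off $[0,\infty)$.

The boundary value $\omega(t)$ exists [17] and lies in $\mathbb C^+$. Equation (1) expresses $z$ as an analytic function of $\omega$, and these functions converge locally uniformly on $\mathbb C^+$. By Rouché's theorem and uniqueness, $\omega_n(z)$ stays in a fixed small disc about $\omega(t)$, for $z\in\mathbb C^+$ near $t$ and large $n$.

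It follows that $g_*=O(1)$ and $\|f_z\|^2\lesssim1/\eta$ on the circles. So the errors in Theorems 1 and 2 tend to zero. Dominated convergence in the circle averages of $\mathsf m_Q$ and of (4) identifies the limits. ∎

**The first example of Section 4.3.** By (1),
$$\mathcal N(t)\le2n(1-a_t)\le2\sum_j\frac{\tau_j}{\tau_j+t},$$
so $t=O(1)$. Let $\beta^\star_j$ be the coordinates of $\beta^\star$ in the eigenbasis. With high probability,
$$g\le\max_j(\beta_j^\star)^2\,|\omega|\,\|M_0\|_F\|I-M_0\|_F\lesssim\log n.$$
Apply the theorems with $B^+\le n\mathfrak b$. ∎

**Corollary 3.** Put $d(y)=n(1-a_y)=\sum_j\tau_j/(\tau_j+y/a_y)$. Then $\mathcal N(y)\le2d(y)\lesssim y^{-1/r}$. For $Cn^{-r}\le y\le1$, it follows that $a_y\ge1/2$ and $d(y)\gtrsim y^{-1/r}$. Also
$$d(y)=\int_0^\infty\frac{y\,\mathcal N(\theta)}{(\theta+y)^2}\,d\theta\le\mathcal N(t)+\frac{Ct^{1-1/r}}y .$$
Taking $y$ to be a large multiple of $t$ shows that $\mathcal N(t)\asymp t^{-1/r}$ for $C'n^{-r}\le t\le c'$. By monotonicity, an admissible cutoff satisfies $t\asymp m^{-r}$.

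The bound $\|M_0\|_F^2\le n$ forces $|\omega|\ge\tau_{4n}$. Splitting the sum in (1) at $j=Cn$ then gives $|a|\lesssim1$ everywhere. So $\ell\asymp\log n$ and $V(t)\gtrsim m/n$.

In $g$, the indices with $|\omega|/2\le\tau_j\le2|\omega|$ satisfy $j\gtrsim m$ by Lemma 1. They contribute $O(m^{-s}\|M_0\|_F^2)$, and the other indices contribute $O(\|b\|^2)$. Thus $\mathfrak b\lesssim m^{-s}+1/n$.

Finally, let $y=t/6$. Let $\nu'\le\nu$ be built from the coordinates with $\tau_j\le y$; its mass is $\mathfrak m\asymp m^{1-s}$. Then
$$\nu'([0,t))+\mathfrak m/6\ge y\,\mathsf m_{\nu'}(-y)\ge\mathfrak m/3.$$
By (2), $B(t)\gtrsim m^{1-s}$. Hence $B+\sigma^2V\gtrsim m(\mathfrak b+\sigma^2\mathfrak v)$, and the theorems give the claim. ∎

**Random features.** Condition on $W$, and let $f=\vartheta^\top h/\sqrt d$. With high probability, $(x,f)$ is an $O(1)$-Lipschitz function of $h$.

Since $\varphi$ is not a polynomial, it has a nonzero Hermite coefficient $\varphi_k$ with $k\ge3$. The projections of the coordinates of $x$ on the $k$-th Wiener chaos have Gram matrix $\varphi_k^2I+o(1)$ in operator norm, because the off-diagonal row sums are $O(p(\log p/d)^{3/2})$. The signal $f$ is orthogonal to this chaos. So $\|v^\top x+v_0f\|_{L^2}\ge c\|v\|$. Projecting on the first chaos also gives the lower bound $c|v_0|-C\|v\|$.

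The second-moment matrix of $(x,f)$ is therefore bounded below, and the whitened vector $Z$ is $O(1)$-Lipschitz in $h$. The Gaussian inequality $\|F-\mathbb EF\|_{L^q}\le C\sqrt q\,\|\nabla F\|_{L^q}$ [15] gives, for real symmetric $A$,
$$\|Z^\top AZ-\operatorname{tr}A\|_{L^q}\lesssim\big\|\,\|AZ\|\,\big\|_{L^q}\lesssim\|A\|_F.$$
This yields Assumption 1. After an isometric embedding of $x$ in $\mathbb R^{p+1}$, which does not affect PCR, we have $x=\Sigma^{1/2}Z$ and $f=b^\top Z$. ∎
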